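\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\title{The exact range of the scaling asymptotics\\ for quantized Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paoletti proved that the kernel of a quantized Hamiltonian flow has Gaussian
scaling asymptotics near the graph of the classical map, for rescaled
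displacements $O(k^{1/9})$ and modulo $O(k^{-\infty})$. We determine how far
from the graph these asymptotics hold with a relative remainder. For every
$0<\gamma\le 1/2$, they hold at all times up to displacements $c\,k^{\gamma}$
if and only if the Hamiltonian and the metric are Gevrey of order
$\frac12+\frac1{4\gamma}$. For a Gevrey metric, the range at a single time
already characterizes the regularity of the classical map at that time.
\end{abstract}

\section{Introduction}

Let $(B,h)$ be a positive Hermitian line bundle, with curvature $-2i\,\omega$,
on a connected projective manifold $M$ of complex dimension $d$. Let $X$ be the
unit circle bundle in the dual of $B$, and $\Pi=\bigoplus_k\Pi_k$ the Szeg\H{o}
projector onto the Hardy space $H(X)=\bigoplus_kH(X)_k$, where
$H(X)_k\cong H^0(M,B^{\otimes k})$. A real $f\in\mathcal C^\infty(M)$ generates
a Hamiltonian flow $\phi^M_\tau$, covered by a contact flow $\phi^X_\tau$.
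Following Zelditch \cite{z}, the flow is quantized by operators
$$
U_\tau=R_\tau\circ V_\tau,\qquad V_\tau=\Pi\circ(\phi^X_{-\tau})^*\circ\Pi .
$$
Here $R_\tau$ is an $S^1$-invariant Toeplitz operator of order zero, whose
symbol $\varrho_\tau\in\mathcal C^\infty(M)$ we always take to be nowhere zero.
We write $U_{\tau,k}$ for the restriction to $H(X)_k$ and for its kernel. The
normalizations are those of \cite{p1}.

For $x\in X$ over $m\in M$, put $x_\tau=\phi^X_{-\tau}(x)$. Choose Heisenberg
local coordinates \cite{sz} at $x$ and $x_\tau$, with bounds uniform in $x$, and
let $A$ be the matrix of $d_m\phi^M_{-\tau}$. For
$\bz=(\mathbf u,\mathbf w)\in\mathbb C^d\times\mathbb C^d$ set
$$
\widetilde U_{\tau,k}(\bz)=U_{\tau,k}\left(x+\frac{\mathbf u}{\sqrt k},\,
x_\tau+\frac{\mathbf w}{\sqrt k}\right).
$$
The main theorem of Paoletti \cite[Theorem 1.2]{p1} is the expansion
\begin{equation}\label{eq:paoletti}
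\widetilde U_{\tau,k}(\bz)\sim k^d\,c_\tau(m)\,e^{\mathcal S(\bz)}
\Big(1+\sum_{j\ge1}k^{-j/2}a_j(\bz)\Big),\qquad \|\bz\|\le E\,k^{1/9}.
\end{equation}
The $a_j$ are polynomials of the parity of $j$, smooth in $m$, the constant is
$c_\tau(m)=\varrho_\tau(m)(2/\pi)^d\det(I+A^tA)^{-1/2}$, and
$\mathcal S=\mathcal S_A$ is an explicit complex quadratic form, whose real part
is $-\dist(\bz,\operatorname{graph}A)^2$. In \cite{p1} the vector $\bz$ is normal
to the graph; this restriction is removed in \cite[Theorem 2.1]{p2}. Let
$\Gamma\subseteq M\times M$ be the graph of $\phi^M_{-\tau}$, and $D$ the distance
from $\Gamma$, pulled back to $X\times X$ when needed. By
\cite[Theorem 1.1]{p1}, $U_{\tau,k}=O(k^{-\infty})$ where $D\ge k^{\ve-1/2}$,
for any $\ve>0$. All these estimates are uniform in $x$.

The proof of (\ref{eq:paoletti}) discards terms that are $O(k^{-\infty})$, and
the expansion is to be read modulo such terms. The same applies to the later
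descriptions of the propagator by Zelditch and Zhou \cite{zz}, Ioos \cite{i},
and Charles and Le Floch \cite{cl}. Since the leading term has size about
$k^de^{-kD^2}$, these results identify the kernel up to a small relative error
only when $kD^2=O(\log k)$. Our purpose is to find out exactly when this can be
done in a range that grows like a power of $k$. To accommodate ranges beyond
$k^{1/6}$, we place the expansion in the exponent.

\begin{defn}
Let $0<\gamma\le1/2$. We say that $U_\tau$ has \emph{scaling asymptotics of range
$\gamma$} if there are $c>0$ and polynomials $b_j$, of degree at most $j+2$ and of
the parity of $j$, with coefficients bounded in $x$, such that for every $N\ge1$
\begin{equation}\label{eq:range}
\widetilde U_{\tau,k}(\bz)=k^dc_\tau(m)\exp\Big(\mathcal S(\bz)
+\sum_{j=1}^{N-1}\frac{b_j(\bz)}{k^{j/2}}
+O\Big(\frac{(1+\|\bz\|)^{N+2}}{k^{N/2}}\Big)\Big)
\end{equation}
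as $k\to+\infty$, uniformly for $x\in X$ and $\|\bz\|\le c\,k^\gamma$.
\end{defn}

There is no additive error in (\ref{eq:range}), and for $\gamma=1/2$ it covers a
fixed neighborhood of the graph. The only obstruction to it is the presence of
zeros.

\begin{thm}\label{thm:zeros}
For arbitrary smooth $h$ and $f$, $U_\tau$ has scaling asymptotics of range
$\gamma$ if and only if, for some $c>0$ and all large $k$, the kernel $U_{\tau,k}$
has no zeros in $\{D\le c\,k^{\gamma-1/2}\}$.
\end{thm}

From now on $\gamma\in(0,1/2]$ and $s\in[1,+\infty)$ are related by
$$
\gamma=\frac1{4s-2},\qquad\text{that is,}\qquad s=\frac12+\frac1{4\gamma}.
$$
The Gevrey class $G^s$ is defined by the local bounds
$|\partial^\mu u|\le C^{1+|\mu|}\mu!^s$, so that $G^1$ is the real analytic
class. It is stable under composition, inversion and the solution of ordinary
differential equations \cite{k}. As a smoothing term in $R_\tau$ can move the
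zeros of $U_{\tau,k}$, we need to control such terms.

\begin{defn}
An invariant Toeplitz operator $R$ of order zero is \emph{$\gamma$-regular} if
$|R_k(x,y)|\le C\,|\Pi_k(x,y)|+C\,e^{-ck^{2\gamma}}$ on $X\times X$, for some
$C,c>0$.
\end{defn}

Thus $\Pi$ is always $\gamma$-regular. Other examples are given in Proposition
\ref{prop:regular}. Our main result is the following.

\begin{thm}\label{thm:main}
Fix $\tau\in\R$ and $s\ge1$. Assume that $h$ is of class $G^s$ and that $R_\tau$
is $\gamma$-regular. The following are equivalent:
\begin{itemize}
\item[(a)] $\phi^M_\tau$ is of class $G^s$;
\item[(b)] $U_\tau$ has scaling asymptotics of range $\gamma$;
\item[(c)] for some $c>0$ and all large $k$, $U_{\tau,k}$ has no zeros in
$\{D\le c\,k^{\gamma-1/2}\}$.
\end{itemize}
If $s>1$, they are also equivalent to an upper bound alone:
\begin{itemize}
\item[(d)] there is $C$ such that for every $\lambda<1$ one can find $c>0$ with
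$|U_{\tau,k}|\le k^Ce^{-\lambda kD^2}$ on $\{D\le c\,k^{\gamma-1/2}\}$ for all
large $k$.
\end{itemize}
\end{thm}

For the expansion in its original form this gives:

\begin{cor}\label{cor:ninth}
In the situation of Theorem \ref{thm:main}, let $\gamma\le1/6$. Then $\phi^M_\tau$
is of class $G^s$ if and only if there is $c>0$ such that, for all $N\ge1$ and
uniformly for $\|\bz\|\le c\,k^\gamma$,
$$
\widetilde U_{\tau,k}(\bz)=k^dc_\tau(m)\,e^{\mathcal S(\bz)}
\Big(1+\sum_{j=1}^{N-1}\frac{a_j(\bz)}{k^{j/2}}
+O\Big(\frac{(1+\|\bz\|)^{3N}}{k^{N/2}}\Big)\Big).
$$
\end{cor}

For example, if $h$ is analytic and $R_\tau=\Pi$, the range $c\,k^{1/9}$ holds with
relative remainders exactly for maps of class $G^{11/4}$, and the range
$c\,k^{1/6}$ exactly for maps of class $G^2$. At the scale $k^{1/6}$ the cubic part
of $b_1$, unless it vanishes, changes the leading term, and beyond that scale the
form (\ref{eq:range}) is needed.

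When all times are considered, no assumption on the metric is required.

\begin{thm}\label{thm:flow}
Let $h$ and $f$ be smooth, and $0<\gamma\le1/2$. Suppose that $R_0=\Pi$ and that
each $R_\tau$ is $\gamma$-regular, as is the case for $U_\tau=V_\tau$. Then every
$U_\tau$ has scaling asymptotics of range $\gamma$ if and only if $h$ and $f$ are
both of class $G^s$.
\end{thm}

Finally, regular operators are plentiful, and some condition on $R_\tau$ is needed
for both directions of Theorem \ref{thm:main} when $s>1$.

\begin{prop}\label{prop:regular}
(1) Let $h$ be of class $G^s$. For $g\in G^s(M)$, the operator $\Pi\circ M_g\circ\Pi$
is $\gamma$-regular ($M_g$ is multiplication by $g$). If $s>1$, every invariant
Toeplitz operator of order zero differs from a $\gamma$-regular one by a smoothing
operator.

(2) Let $h$, $f$ and $R_\tau$ be arbitrary smooth data, and $\gamma<1/2$. After a
suitable smoothing operator is added to $R_\tau$, $U_\tau$ has scaling asymptotics
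of range $\gamma$. After another one is added, it has them for no positive range.
\end{prop}

By (1), for $s>1$ Theorem \ref{thm:main} applies to a suitable choice of the
asymptotically unitary quantization of \cite{z} and \cite[Corollary 1.2]{p1}. We do
not examine whether the exact group $\exp(ik\tau\,\Pi_kM_f\Pi_k)$ corresponds to a
regular $R_\tau$.

\begin{rem}
For the Szeg\H{o} kernel, that is at $\tau=0$, the sufficiency of the conditions
above is known. It is due to Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{rsv} and
Deleporte \cite{d} for $s=1$ (see also \cite{c}), and to Xiong and Xu \cite{xx} for
$s>1$. For analytic data, (a)$\Rightarrow$(b) is in substance part of the calculus
of analytic Lagrangian states of Deleporte and Le Floch \cite{dl}. The converse for
$s=1$ is a normal families argument, of the kind used by Christ \cite{ch} for
Bergman kernels with translation symmetry. The main contribution here is the case
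$s>1$ for a nontrivial classical map, and above all the necessity of Gevrey
regularity for each individual map.
\end{rem}

\begin{rem}
The relation $1/s=4\gamma/(2\gamma+1)$ is the one found by Linnik \cite{l} between
zones of normal convergence and subexponential moments, and (\ref{eq:range}) plays
the role of the Cram\'er series. In the proofs we view $V_{\tau,k}$ as a Legendrian
state, as in \cite{bpu}. We localize by $\bar\partial$-estimates, as in \cite{bbs},
and deform weights and contours in the manner of Sj\"ostrand \cite{s}. The converse
rests on a Newton iteration that compares the levels $k$ and $k+1$.
\end{rem}

\section{Proof of Theorem \ref{thm:zeros}.}

We drop $\tau$ from the notation, and put $r_k=k^{\gamma-1/2}$. Let
$Y=M\times\overline M$, of dimension $n=2d$, and
$\mathcal L=B\boxtimes\overline B$. Kernels of endomorphisms of $H(X)_k$ are
holomorphic sections of the positive bundle $\mathcal L^k$, whose pointwise norm we
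denote by $|\cdot|_h$. Since the operators $U_k$ are uniformly bounded and
$\Pi_k(x,x)=O(k^d)$, we have $|U_k|_h\le Ck^d$.

The graph $\Gamma\subseteq Y$ is Lagrangian, hence totally real of maximal
dimension. At points of $\Gamma$, the derivatives of a holomorphic function are
therefore given by fixed differential operators applied to its restriction to
$\Gamma$. The contact lift defines a parallel unit section $\sigma$ of
$\mathcal L|_\Gamma$, such that $U_k(x,x_\tau)=U_k/\sigma^k$. In a local
holomorphic frame $\be$ we write
$$
|\be|_h^2=e^{-\Phi},\qquad\sigma=e^\theta\be\ \text{ on }\Gamma .
$$
If $\tilde\theta$ is an almost holomorphic extension of $\theta$, then
\begin{equation}\label{eq:dist}
\Phi-2\Re\tilde\theta=2D^2+O(D^3).
\end{equation}
Indeed, the left side and its differential vanish on $\Gamma$, because $\sigma$ is
unit and parallel. Its quadratic part $q$ has the same Levi form as $\Phi$, that is
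$q(\xi)+q(J\xi)=2|\xi|^2$, and $J(T\Gamma)$ is the normal bundle.

By (\ref{eq:paoletti}) at $\bz=0$, $k^{-d}U_k/\sigma^k$ has an expansion in powers
of $k^{-1}$ with smooth coefficients, the first one nowhere zero. All derivatives of
$U_k$ grow polynomially in $k$, so by interpolation the expansion holds in
$\mathcal C^\infty(\Gamma)$. Hence, in a zero-free tube around a ball of $\Gamma$,
\begin{equation}\label{eq:F}
U_k=k^de^{kF_k}\be^k,\qquad
F_k|_\Gamma\sim\theta+\sum_{l\ge1}k^{-l}\theta_l\quad\text{in }\mathcal C^\infty,
\end{equation}
with $F_k$ holomorphic.

Let $B_\rho\subseteq\mathbb C^n$ be the ball of radius $\rho$ about $0$. We shall
use the \emph{two-constants theorem} in the following form, which is obtained by
restricting to complexified real lines. For $0<\delta<1$ there is $c_\delta>0$ such
that, if $g$ is holomorphic on $B_\rho$, $|g|\le K$, and $|g|\le K'\le K$ at real
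points, then $|g|\le (K')^{1-\delta}K^\delta$ on $B_{c_\delta\rho}$.

\begin{lem}\label{lem:log}
There is $c>0$ with the following property. If $\rho_k\le c$ and $U_k$ has no zeros
in $\{D\le\rho_k\}$, then the derivatives of $F_k$ of each order are bounded on
$\{D\le c\rho_k\}$, uniformly in $k$.
\end{lem}

\begin{proof}
Fix $N$ and write $\rho=\rho_k$. Take coordinates centered at $p\in\Gamma$ in which
$\Gamma$ is parametrized by $\iota(t)=t+O(|t|^2)$, $t\in\R^n$. Since $\Re F_k\le C$
and $F_k(0)=O(1)$, the Borel--Carath\'eodory inequality gives $F_k=O(1)$ on
$B_{c\rho}$. By Cauchy's estimates, we may then assume that $\rho$ is small
depending on $N$.

Let $P$ and $\iota_N$ be the Taylor polynomials of degree $N$ of $F_k$ and $\iota$.
By (\ref{eq:F}), $P$ has bounded coefficients and
$(F_k-P)(\iota(t))=O(|t|^{N+1})$. Thus $(F_k-P)\circ\iota_N$ is $O(1)$ on a ball of
radius $c'\rho$, and $O(\rho^N)$ at its real points. By the two-constants theorem,
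$F_k-P=O(\rho^{N/2})$ on $B_{c''\rho}$, with $c''$ independent of $N$. Cauchy's
estimates now bound the derivatives of order at most $N/2$ on $B_{c''\rho/2}$.
\end{proof}

Clearly (\ref{eq:range}) excludes zeros. Conversely, apply Lemma \ref{lem:log} with
$\rho_k=c\,r_k$. In Heisenberg coordinates
$\widetilde U_k(\bz)=\widetilde U_k(0)\exp\big(kL_k(\bz/\sqrt k)\big)$, where
$L_k(0)=0$ and, up to a constant, $L_k$ is $F_k$ plus a smooth function independent
of $k$. Taylor's formula gives, for $\|\bz\|\le c'k^\gamma$,
$$
kL_k(\bz/\sqrt k)=\sum_{1\le|\mu|\le N+1}k^{1-|\mu|/2}\,l_\mu(k)\,\bz^\mu
+O\big(k^{-N/2}\|\bz\|^{N+2}\big),
$$
in real coordinates. By (\ref{eq:F}), each $l_\mu(k)$ has an expansion in powers
$k^{-l}$, and so does $\log(k^{-d}\widetilde U_k(0))$. The pair $(\mu,l)$
contributes to $k^{-j/2}$ with $j=|\mu|+2l-2$. This gives the degree and the parity
of $b_j$, and the terms with $j\ge N$ are absorbed in the remainder because
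$\|\bz\|=O(\sqrt k)$. The terms with $j\le0$ are identified by comparing with
(\ref{eq:paoletti}) for bounded $\bz$. This proves Theorem \ref{thm:zeros}.

\section{Proof of Theorem \ref{thm:main}.}

Theorem \ref{thm:zeros} gives (b)$\Leftrightarrow$(c). Taking $N=1$ in
(\ref{eq:range}), centered at the nearest point of $\Gamma$, we get
$|U_k|_h\le Ck^de^{-kD^2+CkD^3}$, so that (b)$\Rightarrow$(d). We shall prove
(a)$\Rightarrow$(c), then (c)$\Rightarrow$(a) for $s=1$, and (d)$\Rightarrow$(a) for
$s>1$.

\subsection{Three tools}

Let $P_k$ be the Bergman projector of $\mathcal L^k$. H\"ormander's estimate
\cite{h}, followed by the interior estimate for $\bar\partial$ on balls of radius
$k^{-1/2}$, shows that for large $k$ and every smooth section $Z$
\begin{equation}\label{eq:hormander}
\|Z-P_kZ\|_\infty\le k^C\|\bar\partial Z\|_\infty .
\end{equation}
The same holds for $\Pi_k$ on $M$. For bounded $g$, let $V^g_k$ be the kernel of
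$\Pi_kM_g(\phi^X_{-\tau})^*\Pi_k$, so that $V_k=V^1_k$. Transport $g$ and the volume
form $d\mu$ of $M$ to $\Gamma$ by the first projection. Then
\begin{equation}\label{eq:duality}
\int_Y\langle Z,V^g_k\rangle_h\,dV_Y
=\int_\Gamma\frac{Z}{\sigma^k}\,\bar g\,d\mu+O\big(k^C\|\bar\partial Z\|_\infty\big).
\end{equation}
For holomorphic $Z$ this is the reproducing property of $\Pi_k$ in both variables,
and the general case follows from (\ref{eq:hormander}).

The second tool is the description of $G^s$ by holomorphic approximation. By the
tube of width $r$ over a real ball we mean the set of $t+iy$ with $t$ in the ball and
$|y|<r$.

\begin{lem}\label{lem:gevrey}
Let $u$ be a smooth function on a real ball.

(i) Suppose $u\in G^s$, $s>1$. Over any smaller ball, and for small $r$, there is
$u_0$ holomorphic on the tube of width $r$, with derivatives of each order bounded
independently of $r$, such that $u-u_0=O(\exp(-c\,r^{-1/(s-1)}))$ in
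$\mathcal C^\infty$. It is real if $u$ is.

(ii) Let $s\ge1$ and $T_j=(3/2)^jT_0$. Suppose that $u_j$ is holomorphic on the tube
of width $\alpha T_j^{1-s}$, with $|u_j|\le e^{CT_j}$ there and
$|u-u_j|\le Ce^{-cT_j}$ at real points. Then $u\in G^s$.
\end{lem}

\begin{proof}
(i) After multiplying by a Gevrey cut-off, $|\hat u(\xi)|\le Ce^{-3c|\xi|^{1/s}}$.
Truncate the Fourier integral at $|\xi|\le\Xi$, where $r\,\Xi=c\,\Xi^{1/s}$.

(ii) By the two-constants theorem, $u_{j+1}-u_j=O(e^{-cT_j/2})$ on a tube of width
$\alpha'T_j^{1-s}$ over a smaller ball. Its derivative of order $\mu$ at real points
is then at most
$C\mu!\,(CT_j^{s-1})^{|\mu|}e^{-cT_j/2}\le C_1^{1+|\mu|}\mu!^se^{-cT_j/4}$. Now sum
over $j$.
\end{proof}

We call $u_0$ an \emph{approximant of width $r$}. When $s=1$, approximants are the
functions themselves.

The third tool is an elliptic estimate. Below, $\zeta^2=\sum\zeta_j^2$.

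\begin{lem}\label{lem:elliptic}
For every sufficiently small $\epsilon>0$ there is $\delta\in(0,\epsilon^3)$ with the
following property. Let $\Lambda\ge1/\delta$, and let $\Psi$ on $B_3^2$ and $b$ on
$B_3^3$ be holomorphic, with
$$
\big|\Psi(\zeta,\zeta')+\tfrac12(\zeta-\zeta')^2\big|\le\delta,\qquad|b-1|\le\delta,
$$
and with $\psi(z)=\frac12\Psi(z,\bar z)$ real. For $u$ holomorphic on $B_2$ with
$|u|\le e^{\Lambda\psi}$, set
$$
Qu(\zeta)=\Big(\frac\Lambda\pi\Big)^n\int_{B_1}
e^{\Lambda[\Psi(\zeta,\bar z)-\Psi(z,\bar z)]}\,b(\zeta,z,\bar z)\,u(z)\,dz .
$$
If one of $|u|$, $|Qu|$ is at most $1$ on $B_\epsilon$, the other is at most $2$ on
$B_\delta$.
\end{lem}

\begin{proof}
We have $\psi=|\Im z|^2+O(\delta)$ in $\mathcal C^2(B_2)$. Fix $\zeta_0\in B_\delta$,
and put
$$
w(z)=\psi(z)-\psi(\zeta_0)-d\psi(\zeta_0)(z-\zeta_0)+\epsilon|z-\zeta_0|^2 .
$$
If $\delta\ll\epsilon^3$, then $w\ge0=w(\zeta_0)$ on $\overline B_1$, and $w\ge\psi$
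on $\overline B_1\setminus B_\epsilon$. Let
$K=\max\big(1,\max_{\overline B_1}|u|e^{-\Lambda w}\big)$. We claim that
\begin{equation}\label{eq:claim}
|Qu(\zeta)-u(\zeta)|\le\tfrac12Ke^{\Lambda w(\zeta)}\qquad(\zeta\in B_\epsilon).
\end{equation}
This implies the lemma. If $|u|\le1$ on $B_\epsilon$, then $K=1$ and
$|Qu(\zeta_0)|\le3/2$. If $|Qu|\le1$ on $B_\epsilon$ and $K>1$, the maximum is
attained in $B_\epsilon$, where (\ref{eq:claim}) gives $K\le1+K/2$. Hence
$|u(\zeta_0)|\le K\le2$.

To prove (\ref{eq:claim}), solve
$\partial_1\Psi(\zeta,\bar\zeta+\xi)=2\,\partial w(\zeta)$ for $\xi$. The mixed
Hessian of $\Psi$ is $I+O(\delta)$, so there is a solution $\xi=O(\epsilon)$. The
integrand of $Qu$ is holomorphic in $(z,\bar z)$, regarded as independent variables,
and we use Stokes' theorem to replace $\bar z$ by $\bar z+\xi$, keeping $z$ fixed.
For $|z|=1$ and $0\le\varsigma\le1$,
$$
\Re\big[\Psi(\zeta,\bar z+\varsigma\xi)-\Psi(z,\bar z+\varsigma\xi)\big]+w(z)
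=-\tfrac12+O(\epsilon),
$$
so the boundary term is $O(K\Lambda^ne^{-\Lambda/4})$. Write $z=\zeta+v$ and
$\ell(v)=2\,\partial w(\zeta)\cdot v-\frac12v^2$. By Taylor's formula,
\begin{align*}
\Psi(\zeta,\bar z+\xi)-\Psi(z,\bar z+\xi)&=-\ell(v)-|v|^2+O(\delta|v|^2),\\
w(\zeta+v)&=w(\zeta)+\Re\ell(v)+\tfrac12|v|^2+O(\epsilon|v|^2).
\end{align*}
The holomorphic function $g(v)=u(\zeta+v)e^{-\Lambda\ell(v)}$ thus satisfies
$|g(v)|\le Ke^{\Lambda w(\zeta)}e^{2\Lambda|v|^2/3}$, and the shifted integral is
$$
\Big(\frac\Lambda\pi\Big)^n\int_{B_1-\zeta}g(v)\,e^{-\Lambda|v|^2}dv
+O\big(\delta Ke^{\Lambda w(\zeta)}\big).
$$
By the mean value property on $B_{1/2}$, the first term is
$u(\zeta)+O(e^{-c\Lambda}Ke^{\Lambda w(\zeta)})$. This proves (\ref{eq:claim}).
\end{proof}

\subsection{Sufficiency}

Fix a small $\epsilon$ and the corresponding $\delta$. A holomorphic chart and frame
centered at $p\in\Gamma$ will be called \emph{adapted} if $T_p\Gamma=\R^n$ and
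$\Phi(\zeta)=2|\Im\zeta|^2+O(|\zeta|^3)$. These exist for any smooth $\Gamma$, with
bounds uniform in $p$: take a unitary chart, and multiply any frame by the exponential
of the quadratic Taylor polynomial of $\tilde\theta$. We work at scales $r$ with
\begin{equation}\label{eq:scales}
r\le\epsilon_1r_k,\qquad\Lambda:=kr^2\ge C_1\log k,
\end{equation}
where $\epsilon_1$ is small and $C_1$ is large.

Replace the local potentials $\varphi$ of $h$, and the volume densities, by
approximants of width $r_k$. For $s>1$ we have $r_k^{-1/(s-1)}=k^{2\gamma}$, so the
errors are $O(e^{-ck^{2\gamma}})$. After polarizing and rescaling, in an adapted chart
$$
k\,\Phi(r\zeta)=\Lambda\,\Psi(\zeta,\bar\zeta)+O(k^{-\infty}),\qquad
\Psi(\zeta,\zeta')=-\tfrac12(\zeta-\zeta')^2+O(r).
$$
The integrands below are $O(k^Ce^{C\Lambda})$, and $\Lambda\le\epsilon_1^2k^{2\gamma}$.
For small $\epsilon_1$, passing to approximants thus changes them by $O(k^{-\infty})$.

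Suppose now that (a) holds. Then $\Gamma$ is $G^s$, and so is $\theta$, since
$d\theta=\partial\Phi|_\Gamma$. Let $\iota$ be a $G^s$ parametrization of $\Gamma$,
isometric at $\iota(0)=p$. Let $\iota_0$ and $\theta_0$ be approximants of $\iota$ and
$\theta\circ\iota$ of width $r_k$, corrected by polynomials of size
$O(e^{-ck^{2\gamma}})$ so as to have the right $2$-jets at $0$. By (\ref{eq:dist}), the
chart $\iota_0$ and the frame $e^{\theta_0}\be$ are adapted. We call them
\emph{special}.

\begin{lem}\label{lem:V}
If $\Gamma$ and $g$ are $G^s$, the coefficient of $V^g_k$ in the special frame is
$O(k^d)$ within a distance $c\,r_k$ of $p$.
\end{lem}

\begin{proof}
Take $r=\epsilon_1r_k$, and let $u$ be this coefficient in the rescaled chart. By
(\ref{eq:dist}), $\Psi$ and $d\Psi$ are $O(k^{-\infty})$ at the points $(t,t)$ with $t$
real. By the two-constants theorem, the same holds at $(\zeta,\zeta)$ for
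$\zeta\in B_\epsilon$. Therefore
\begin{equation}\label{eq:diag}
\Psi(\zeta,\zeta+v)=-\tfrac12v^2+O(r|v|^2)+O(k^{-\infty}).
\end{equation}
For $\zeta\in B_\epsilon$, apply (\ref{eq:duality}) to the section with coefficient
$\chi(z)e^{\Lambda\Psi(z,\bar\zeta)}$, where $\chi\in\mathcal C_0^\infty(B_2)$ equals
$1$ on $B_1$. Its norm is $O(e^{-\Lambda/4})$ outside $B_1$. Taking complex conjugates,
we obtain
$$
\Big(\frac\pi k\Big)^nQu(\zeta)
=r^n\int_{t\in\R^n,\,|t|<1}e^{\Lambda\Psi(\zeta,t)}g_0(t)\,dt+O(k^{-\infty}).
$$
Here $b=1+O(r)$ comes from the density of $dV_Y$, and $g_0$, which comes from
$g\,d\mu$, is bounded and holomorphic. Shift $t$ to $t+i\Im\zeta$. By (\ref{eq:diag}),
the right side is $O(r^n\Lambda^{-n/2})=O(k^{-d})$. Hence $Qu=O(k^d)$ on $B_\epsilon$.
Since $|u|\le Ck^de^{\Lambda\psi}$, Lemma \ref{lem:elliptic} gives $u=O(k^d)$ on
$B_\delta$.
\end{proof}

Let us apply this at $\tau=0$, where only the regularity of $h$ is involved, and
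$\theta_0$ may be taken to be the polarization of the approximant $\varphi_0$. Within
$c\,r_k$ of the diagonal, the coefficient of $\Pi_k$ is then
\begin{equation}\label{eq:szego}
(k/\pi)^d\,e^{k\varphi_0(z,\bar z')}\,\beta_k(z,\bar z'),
\end{equation}
with $\beta_k$ holomorphic and bounded. On the diagonal $\beta_k\to1$. By Cauchy's
estimates, $\beta_k$ is as close to $1$ as we wish once $c$ is decreased. If $R$ is
$\gamma$-regular, $R_k$ has the same form with a bounded amplitude, which is close to
the value of the symbol for the same reason.

We also need the tail of $K=\Pi_k(\cdot,x)$. Let $0\le\chi\le1$ be a cut-off equal to
$1$ within $r/4$ of $m$ and supported within $r/2$. By (\ref{eq:szego}),
$\bar\partial(\chi K)=O(k^Ce^{-\Lambda/48})$, so (\ref{eq:hormander}) gives
$\int\chi|K|^2=\Pi_k(\chi K)(x)=K(x)+O(k^Ce^{-\Lambda/48})$. As $K(x)=\int|K|^2$,
\begin{equation}\label{eq:tail}
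\int_{\dist(\cdot,m)\ge r/2}|\Pi_k(\cdot,x)|^2\le k^Ce^{-\Lambda/48}.
\end{equation}

\begin{lem}\label{lem:transfer}
Let $\Gamma$ be smooth, $R$ be $\gamma$-regular, $r$ satisfy (\ref{eq:scales}), and
$K\ge k^d$. In an adapted chart and frame, if the coefficient of one of $U_k$, $V_k$ is
bounded by $K$ on $B_{\epsilon r}$, then that of the other is bounded by $CK$ on
$B_{\delta r}$.
\end{lem}

\begin{proof}
Write $U_k(x,y)=\iint R_k(x,x')V_k(x',y')\Pi_k(y',y)$, with $(x,y)$ over
$B_{\epsilon r}$. If $(x',y')$ is not over $B_r$, one of its components is at least
$r/2$ away from the corresponding component of $(x,y)$, in $M$. By (\ref{eq:tail}),
regularity and the Cauchy--Schwarz inequality, this region contributes
$O(k^Ce^{-\Lambda/96})$ in norm. Passing to the coefficient multiplies this by
$O(e^{2\epsilon^2\Lambda})$, and the result is $O(1)$ if $\epsilon$ is small and $C_1$
is large. Over $B_r$ we insert (\ref{eq:szego}) and its analogue for $R_k$. In the
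rescaled chart we find $U_k=\varrho(m)\,QV_k+O(1)$ on $B_\epsilon$, with an amplitude
satisfying $|b-1|\le\delta$ if $\epsilon_1$ is small. Now apply Lemma
\ref{lem:elliptic} to $V_k/(C'K)$.
\end{proof}

Under (a), Lemmas \ref{lem:V} and \ref{lem:transfer} show that the coefficient of
$k^{-d}U_k$ in the special frame is bounded on a ball of radius $c\,r_k$ about $p$. At
$p$ its modulus is bounded below, by (\ref{eq:paoletti}). By Cauchy's estimates it has
no zeros on a ball of radius $c'r_k$. Thus (a)$\Rightarrow$(c).

\subsection{Necessity}\label{sec:necessity}

Let $s=1$, and assume (c). By Lemma \ref{lem:log} and Montel's theorem, a subsequence
of $F_k$ converges near any given point of $\Gamma$ to a holomorphic $\Theta$, and
$\Theta|_\Gamma=\theta$. By (\ref{eq:dist}), $\Gamma$ is a nondegenerate critical
manifold of the analytic function $\Phi-2\Re\Theta$. It is analytic by the implicit
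function theorem.

Now let $s>1$, and assume (d). We first show that $V_k$ satisfies (d). Consider a
point at distance $D_0$ from $\Gamma$, take an adapted chart at the nearest point of
$\Gamma$, and put $r=2D_0/\delta$. If $kr^2<C_1\log k$, the bound is trivial with a
larger $C$, independent of $\lambda$. Otherwise, since $\Phi=2D^2+O(r^3)$ on $B_r$, the
coefficient of $U_k$ is at most $k^Ce^{(1-\lambda+Cr)kr^2}$ on $B_{\epsilon r}$,
provided that $D_0/r_k$ is small. By Lemma \ref{lem:transfer}, at our point
$$
|V_k|_h\le k^{C}\exp\big(-kD_0^2+4\delta^{-2}(1-\lambda+Cr)\,kD_0^2\big).
$$
This is (d) for $V_k$, as $\lambda<1$ is arbitrary.

We shall deduce that $\theta$ has increasingly accurate holomorphic extensions to thin
tubes around $\Gamma$. Define $\kappa>0$ by $1-3\kappa=(2/3)^{s-1}$, and let
$0<\ve\ll\kappa$. Near a given point of $\Gamma$, choose holomorphic coordinates in
which $\Gamma$ is parametrized by $\iota(t)=t+iv(t)$, with $dv(0)=0$, and choose $a_0$
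so that $|dv|\le\ve$ for $|t|\le a_0$. We regard $\theta$ as a function of $t$. Put
$$
\Omega(a,r)=\{\iota(t)+iy:|t|<a,\ |y|<r\},\qquad
\mathcal T(a,r)=\{t+iy:|t|<a,\ |y|<r\}.
$$
A holomorphic function $\Theta$ on $\Omega(a,r)$ is an \emph{$(a,r,T)$-extension} if
$|\theta-\Theta\circ\iota|\le e^{-T}$ for $|t|<a$. Fix $K$ so that the derivatives of
$\tilde\theta$ of order at most $5$ are bounded by $K-2$ on $\Gamma$.

\begin{lem}\label{lem:step}
If $\ve$ is small, there are $\alpha,T_*>0$ with the following property. Suppose that
$$
T\ge T_*,\qquad e^{-\ve T}\le r\le\alpha T^{1-s},\qquad a_0/2\le a\le a_0,
$$
and that $\Theta$ is an $(a,r,T)$-extension with $\|\Theta\|_{\mathcal C^5}\le K$. Then:
\begin{itemize}
\item[(i)] there is $v_0$, holomorphic and uniformly bounded on
$\mathcal T(a-\sqrt r,r/2)$, with $|v-v_0|\le e^{-T/2}$ at real points;
\item[(ii)] there is an $\big(a-8\sqrt r,\,(1-3\kappa)r,\,3T/2\big)$-extension $\Theta'$
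with $\|\Theta'-\Theta\|_{\mathcal C^5}\le e^{-\kappa T/2}$.
\end{itemize}
\end{lem}

\begin{proof}
We write $P\preceq P'$, or $P=O_*(P')$, if $|P|\le e^{C\ve T}P'$ for $T$ large depending
on $\ve$, where $C$ is independent of $\ve$. Fixed powers of $T$ and of $1/r$ are
$\preceq1$. Also, $g^*(\zeta)=\overline{g(\bar\zeta)}$.

\smallskip
\emph{Step 1: flattening the graph.} Let $G=\theta-\Theta\circ\iota$. For
$|t|\le a-\sqrt r/2$ its derivatives of order $N$ are $O(r^{-N})$. Interpolating with
$|G|\le e^{-T}$, with $N\ge1/\ve$, we see that each derivative of fixed order is
$\preceq e^{-T}$. Let $\Phi_0$ be an approximant of $\Phi$ of width $10r$, and likewise
for the volume forms. If $\alpha$ is small, the errors are $O(e^{-2T})$. Set
$$
H(t,y)=\Phi_0(t,y)-\Theta(t+iy)-\Theta^*(t-iy).
$$
By (\ref{eq:dist}), the $2$-jet of $H$ along $\Gamma$ is that of $2D^2$, up to
$O_*(e^{-T})$.

Put $r'=(1-5\ve)r$. The function $H$ is holomorphic, with bounded $\mathcal C^5$ norm,
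for $t\in\mathcal T(a-\sqrt r,r')$ and complex $y$ with $|y-v(\Re t)|<2\ve r$. At
$y=v(\Re t)+i\,dv(\Re t)\Im t$ we have $\partial_yH=O(r^2)$, and $\partial^2_yH$ is
uniformly invertible. Hence $\partial_yH=0$ has a unique solution $y=v_0(t)$ in this
region, at distance $O(r^2)$ from that point. It is holomorphic, bounded in
$\mathcal C^4$, and real for real $t$. Moreover $v-v_0\preceq e^{-T}$ in
$\mathcal C^1$ at real points, and so $|dv_0|\le2\ve$. This proves (i).

The map $\iota_0(\zeta)=\zeta+iv_0(\zeta)$ embeds $\mathcal T(a-\sqrt r,r')$ in
$\Omega(a,r)$. We use it as a new chart, with coordinates again written $\zeta=t+iy$.
The point $\iota(t)$ has new coordinate $t+O_*(e^{-T})$. In this chart $H$ becomes a
function $\widehat H(t,y)$, and the approximate density of $dV_Y$ a function
$\mathcal J_0(t,y)$. Both extend holomorphically in $t$ for $|\Im t|+|y|<r'$, the first
bounded in $\mathcal C^3$ and the second bounded. Taylor's formula at $(\Re t,0)$ gives
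\begin{equation}\label{eq:H}
\widehat H(t,y)=q_{\Re t}(y)+O\big((|\Im t|+|y|)^3\big)+O_*(e^{-T}),
\end{equation}
where $q_{\Re t}$ is a uniformly positive definite real quadratic form. For real $t$,
the same formula holds for $2D^2$ and for $\Phi-2\Re\Theta$.

Finally, write $\iota^*d\mu=\mathcal V(t)\,dt$. Pulling back the approximate volume form
of $M$ by the approximate parametrization, we get a holomorphic $\mathcal V_0$, bounded
in $\mathcal C^1$, with $\mathcal V-\mathcal V_0\preceq e^{-T}$ at real points. In
particular $\mathcal V_0$ is bounded away from zero.

\smallskip
\emph{Step 2: the frequencies of $G$.} Let $\chi\in\mathcal C_0^\infty(\R^n)$ equal $1$
on the unit ball and vanish outside the ball of radius $2$. For $p,\eta\in\R^n$ with
$|p|\le a-5\sqrt r$, set
$$
\beta=2T/r,\qquad\chi_p(t)=\chi\big((t-p)/\sqrt r\big),\qquad
\mathcal E(\zeta)=e^{-i\eta\cdot(\zeta-p)-\beta(\zeta-p)^2}.
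$$
Note that $\beta r=2T$ and $\beta r^2=o(T)$. We claim that
\begin{equation}\label{eq:fbi}
\int\chi_p\,\mathcal E\,G\,dt\ \preceq\ e^{-r|\eta|}+e^{-2T}
\qquad\text{for }|\eta|\le e^{2\ve T}.
\end{equation}
This is trivial if $r|\eta|\le T$. Otherwise choose
$$
\rho=\min\big(r',\,2T/|\eta|\big),\qquad k=\lceil\ve^{-3}T\rho^{-2}\rceil .
$$
Then $k\preceq1$ and $k\rho^3=o(T)$. Since $k\ge T/r^2\ge\alpha^{-2}T^{2s-1}$, we also
have
$$
(\rho/r_k)^2=k\rho^2/k^{2\gamma}\le2\ve^{-3}\alpha^{4\gamma}.
$$
For small $\alpha$ we may therefore use (d), with $\lambda=1-\ve^4$, in the region
$|y|\le\rho$. Let $W$ be the coefficient of $V_k$ in the frame $e^\Theta\be$. By (d)
and (\ref{eq:H}),
\begin{equation}\label{eq:W}
|W|\le k^C\exp\big(C\ve^4k\rho^2+Ck\rho^3\big)\preceq1\qquad(|y|\le\rho).
\end{equation}

Consider the test section
$$
Z_k=\chi_p(t)\,\chi\Big(\frac{2y}{\ve\rho}\Big)\,
\frac{\mathcal E(\zeta)}{\mathcal V_0(\zeta)}\,\big(e^\Theta\be\big)^k,
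\qquad I_k=\int_\Gamma\frac{Z_k}{\sigma^k}\,d\mu .
$$
On its support $|\eta\cdot y|\le2\ve T$, so
$|Z_k|_h\preceq e^{-\beta|t-p|^2-ck|y|^2}$. Where a cut-off varies, either
$\beta|t-p|^2\ge2T$ or $k|y|^2\ge T/(4\ve)$. Hence $\bar\partial Z_k\preceq e^{-2T}$,
and (\ref{eq:duality}) gives
\begin{equation}\label{eq:I1}
I_k=\int_Y\langle Z_k,V_k\rangle_h\,dV_Y+O_*(e^{-2T}).
\end{equation}
Replacing $\Phi$ and $dV_Y$ by their approximants costs $O_*(e^{-2T})$, and turns the
integral into
\begin{equation}\label{eq:I2}
\iint\chi_p(t)\,\chi\Big(\frac{2y}{\ve\rho}\Big)\,
\frac{\mathcal E}{\mathcal V_0}(t+iy)\;W^*(t-iy)\,
e^{-k\widehat H(t,y)}\mathcal J_0(t,y)\,dt\,dy .
\end{equation}
The region $|t-p|\ge\sqrt r$ contributes $O_*(e^{-2T})$. For $|t-p|<\sqrt r$ and fixed
$y$ the integrand is holomorphic in $t$, and we shift $t$ to $t-i\varsigma\eta/|\eta|$,
with $\varsigma$ going from $0$ to $(1-2\ve)\rho$. By (\ref{eq:H}) and (\ref{eq:W}),
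the integrand is $\preceq e^{-\varsigma|\eta|-\beta|\Re t-p|^2}$ during the shift. The
lateral boundary thus contributes $O_*(e^{-2T})$, and
$$
I_k\preceq e^{-\rho|\eta|}+e^{-2T}\preceq e^{-r|\eta|}+e^{-2T}.
$$
The same bound holds for $I_{k+1}$, formed with the same cut-offs.

On the other hand, $(e^\Theta\be)^k/\sigma^k=e^{-kG}$ on $\Gamma$. By Step 1,
$$
I_k-I_{k+1}=\int\big(\chi_p\,\mathcal E+O_*(e^{-T})\big)\,e^{-kG}\,(1-e^{-G})\,dt
=\int\chi_p\,\mathcal E\,G\,dt+O_*(e^{-2T}).
$$
This proves (\ref{eq:fbi}).

\smallskip
\emph{Step 3: the correction.} Let $\widetilde G$ be $G$ times a cut-off at scale
$\sqrt r$, equal to $1$ for $|t|\le a-2\sqrt r$ and supported in $|t|<a-\sqrt r$. Define
the entire functions of $\zeta$
$$
\mathcal F(\zeta,\eta)=\int e^{i\eta\cdot(\zeta-t)-\beta(\zeta-t)^2}\,\widetilde G(t)\,dt,
\qquad
G_1(\zeta)=\frac1{(2\pi)^n}\int_{|\eta|\le2T/r}\mathcal F(\zeta,\eta)\,d\eta .
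$$
Let $p$ be real, $|p|\le a-5\sqrt r$. Then $\mathcal F(p,\eta)=O(e^{-T})$, and
$\mathcal F(p,\eta)$ obeys the bound (\ref{eq:fbi}). Since $1/r$ and $\sqrt\beta$ are at
most $e^{\ve T}$, integration by parts gives $|\mathcal F(p,\eta)|\le C_N|\eta|^{-N/2}$
for $|\eta|\ge e^{2\ve T}$ and every $N$. By Fourier inversion,
$G(p)=(2\pi)^{-n}\int\mathcal F(p,\eta)\,d\eta$, so that
\begin{equation}\label{eq:G1}
G(p)-G_1(p)\preceq e^{-2T}.
\end{equation}
Next,
$\mathcal F(p+iy,\eta)=e^{-\eta\cdot y+\beta|y|^2}\mathcal F(p,\eta-2\beta y)$. For
$|y|\le r$ and $|\eta|\le2T/r$ it follows that
$$
\mathcal F(p+iy,\eta)\preceq e^{|y||\eta|}\min\big(e^{-T},e^{-r|\eta|}\big).
$$
Hence $G_1\preceq e^{-\kappa T}$ for $|y|\le(1-\kappa)r$, and $G_1\preceq e^{-T}$ for
$|y|\le\ve r$.

Put $\Theta'=\Theta+G_1\circ\iota_0^{-1}$. As $|dv_0|\le2\ve\ll\kappa$, the image under
$\iota_0$ of $\mathcal T(a-6\sqrt r,(1-2\kappa)r)$ contains
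$\Omega(a-8\sqrt r,(1-3\kappa)r)$. By Cauchy's estimates,
$\|\Theta'-\Theta\|_{\mathcal C^5}\preceq e^{-\kappa T}$ on the latter set. The second
bound on $G_1$ gives $dG_1\preceq e^{-T}$ near the real points, so
$G_1(\iota_0^{-1}\iota(t))=G_1(t)+O_*(e^{-2T})$. Together with (\ref{eq:G1}), this yields
$\theta-\Theta'\circ\iota\preceq e^{-2T}$. Taking $\ve$ small proves (ii).
\end{proof}

To start the iteration, note that by (\ref{eq:paoletti}) $V_k$ has no zeros in
$\{D\le k^{-1/2}\}$. Let $F_k$ be as in (\ref{eq:F}), for $V_k$. Fix $N>1/\ve$, and choose
$c_1,\dots,c_N$ with $\sum_jc_j=1$ and $\sum_jc_jj^{-l}=0$ for $1\le l<N$. Then
$\Theta=\sum_jc_jF_{jk}$ restricts to $\theta+O(k^{-N})$ in $\mathcal C^\infty$. Set
$\varsigma_0=1/k$ and $T_0=\ve^{-1}\log k$. By Lemma \ref{lem:log}, for large $k$ the
function $\Theta$ is an $(a_0,\varsigma_0,T_0)$-extension with
$\|\Theta\|_{\mathcal C^5}\le K-1$, and the hypotheses of Lemma \ref{lem:step} hold.

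Now iterate, with $T_j=(3/2)^jT_0$ and widths $\varsigma_j=(1-3\kappa)^j\varsigma_0$. The
product $\varsigma_jT_j^{s-1}$ is constant. If $k$ was taken large enough, then
$\varsigma_j\ge e^{-\ve T_j}$ for all $j$, $\sum_j8\sqrt{\varsigma_j}\le a_0/2$, and
$\sum_je^{-\kappa T_j/2}\le1$. So Lemma \ref{lem:step} applies at every stage. By its
part (i) and Lemma \ref{lem:gevrey}(ii), $v$ is $G^s$ near $0$. Thus $\Gamma$, and with it
$\phi^M_\tau$, is of class $G^s$. The proof of Theorem \ref{thm:main} is complete.

\section{Proof of Corollary \ref{cor:ninth}.}

The quantity $\xi=(1+\|\bz\|)^3/\sqrt k$ is bounded in the given range. In
(\ref{eq:range}) the $j$-th term is $O(\xi^j)$ and the remainder is $O(\xi^N)$, so
expanding the exponential gives the stated formula. Its coefficients are the $a_j$, by
comparison with (\ref{eq:paoletti}) for bounded $\bz$. Conversely, the formula with $N=1$
excludes zeros for $\|\bz\|\le c'k^\gamma$ if $c'$ is small, which is condition (c).

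\section{Proof of Theorem \ref{thm:flow}.}

If $h$ and $f$ are $G^s$, so is every $\phi^M_\tau$, and Theorem \ref{thm:main} applies.
Conversely, assume the asymptotics of range $\gamma$ for all $\tau$.

We first show that $h$ is $G^s$, using $U_0=V_0=\Pi$. Let $\varphi$ be a local potential
of $h$ on $\mathbb C^d=\R^n$. There are linear holomorphic coordinates on $Y$ in which
$t+iy$ is the pair $(z,z')=(t+Jy,t-Jy)$. In them
$$
\Gamma=\R^n,\qquad\theta=\varphi,\qquad\Phi(t,y)=\varphi(t+Jy)+\varphi(t-Jy).
$$
For $s=1$, the argument that opens \S\ref{sec:necessity} extends $\theta$ holomorphically,
so $\varphi$ is analytic.

For $s>1$, (d) holds, since (b)$\Rightarrow$(d) used no regularity of $h$. We claim that
Lemma \ref{lem:step}(ii) remains true. Take $v_0=v=0$, and define $\Phi_0$, $\mathcal V_0$
and $\mathcal J_0$ by substituting $\Theta$ for $\varphi$ in $\Phi$ and in the volume
density $\mathcal V=\det(\partial\bar\partial\varphi)$. They have the holomorphic
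extensions and bounds required in Step 1, and (\ref{eq:H}) holds. Their accuracy is now
only $O_*(e^{-T})$, and this matters only in the passage from (\ref{eq:I1}) to
(\ref{eq:I2}). There we put
$g=e^{-k\Theta}\mathcal V_0/(e^{-k\varphi}\mathcal V)=1+O_*(e^{-T})$, a function on $M$,
and insert in (\ref{eq:I1}) the identity
$$
1=g(z)+g(z')-g(z)g(z')+\big(1-g(z)\big)\big(1-g(z')\big).
$$
The last term contributes $O_*(e^{-2T})$, and $g(z)g(z')$ gives exactly (\ref{eq:I2}). In
the term with $g(z)$ we integrate first in $z'$. By the reproducing property and
(\ref{eq:hormander}), the result is
$$
\int_\Gamma\frac{Z_k}{\sigma^k}\,g\,d\mu+O_*(e^{-2T})
=\int\chi_p\,\mathcal E\,dt+O_*(e^{-2T}).
$$
This is $\preceq e^{-\rho|\eta|}+e^{-2T}$, by the same shift of contour. The term with
$g(z')$ is symmetric. So the bound on $I_k$ holds, and the claim follows. The iteration and
Lemma \ref{lem:gevrey}(ii), applied to the extensions themselves, show that
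$\varphi=\theta$ is $G^s$.

Theorem \ref{thm:main} now shows that each $\phi^M_\tau$ is $G^s$. Fix an analytic
embedding of $M$ in a Euclidean space and a finite atlas. The times at which $\phi^M_\tau$
obeys the Gevrey bounds with a given constant form a closed set. By Baire's theorem one of
these sets contains an interval, and composing with a fixed $\phi^M_{-\tau_0}$ we get
uniform bounds for $\tau$ near $0$. In a chart, the Hamiltonian vector field is
$\upsilon_f=(\phi^M_\tau-\mathrm{id})/\tau+O(\tau)$. Take $\tau=e^{-T_j}$, and replace
$\phi^M_\tau$ by an approximant of width $\alpha T_j^{1-s}$, with $\alpha$ so small that the
error is $O(e^{-2T_j})$. We obtain holomorphic functions that are $O(e^{T_j})$ on these
tubes and differ from $\upsilon_f$ by $O(e^{-T_j})$. By Lemma \ref{lem:gevrey}(ii),
$\upsilon_f$ is $G^s$. Since $\omega$ is $G^s$, so are $df$ and $f$.

\section{Proof of Proposition \ref{prop:regular}.}

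(1) By Lemma \ref{lem:V} at $\tau=0$ and (\ref{eq:szego}), the kernel of $\Pi_kM_g\Pi_k$ is
at most $C|\Pi_k|$ within $c\,r_k$ of the diagonal. Farther away it is
$O(e^{-c'k^{2\gamma}})$, by (\ref{eq:tail}) and the Cauchy--Schwarz inequality.

A general invariant Toeplitz operator of order zero has
$R_k=\Pi_kM_{g_k}\Pi_k+O(k^{-\infty})$, with $g_k$ bounded in $\mathcal C^\infty$ \cite{g}.
Let $s>1$. Split $g_k$ by a partition of unity subordinate to charts, truncate the Fourier
transform of each piece at frequency $1/r_k$, and multiply by a fixed $G^s$ cut-off equal to
$1$ on the support of that piece. This changes $g_k$ by $O(k^{-\infty})$. The new function
has bounded approximants of width $r_k$ with error $O(e^{-ck^{2\gamma}})$, which is all that
the proof of Lemma \ref{lem:V} requires of $g$.

(2) We may assume $\gamma>1/9$. Let $E$ and $g_k$ be almost holomorphic extensions of
$\sigma$ and of $k^{-d}U_k/\sigma^k$, the latter chosen uniformly in $k$. Put
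$\rho=\sqrt{r_k}$. As $D^2$ is strictly plurisubharmonic near $\Gamma$, the tube
$\{D<3\rho\}$ is Stein, and H\"ormander's estimate with weight $CD^2$ solves $\bar\partial$
there with constants independent of $\rho$. We may thus change $E$ and $g_k$ by
$O(k^{-\infty})$ on $\{D<2\rho\}$ and make them holomorphic. With a cut-off $\chi$ supported
in that set and equal to $1$ for $D\le\rho$, put $U'_k=P_k(\chi\,k^dg_kE^k)$. By
(\ref{eq:dist}) and (\ref{eq:hormander}),
$$
U'_k=\chi\,k^dg_kE^k+O\big(k^Ce^{-ck\rho^2}\big).
$$
Since $r_k=o(\rho)$, $U'_k$ has no zeros in $\{D\le r_k\}$. The proof of Theorem
\ref{thm:zeros} gives (\ref{eq:range}) for $U'_k$. The coefficients depend only on the
expansion of the restriction to $\Gamma$, which is the same for $U_k$ and $U'_k$. Hence both
kernels satisfy (\ref{eq:paoletti}) with the same $a_j$. Both are $O(k^{-\infty})$ for
$D\ge k^{1/9-1/2}$, so $U'_k-U_k=O(k^{-\infty})$ everywhere. By \cite[Corollary 1.2]{p1},
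$V_k$ has a uniformly bounded inverse for large $k$. The required smoothing correction to
$R_k$ is $(U'_k-U_k)V_k^{-1}$.

For the last assertion, choose $q_k\in Y$ with $D(q_k)=k^{-1/2}\log k$. By
(\ref{eq:paoletti}), $U_k(q_k)=O(k^{-\infty})$. Subtracting an $O(k^{-\infty})$ multiple of
$P_k(\cdot,q_k)$ from $U_k$ creates a zero at $q_k$, and as before this amounts to a
smoothing change of $R_\tau$. These zeros rule out every range $\gamma>0$.

\end{document}
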